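\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]

\title{A Short Proof that 7-Connected Graphs are Kite-Linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{kite} is a triangle with one pendant edge, and a graph is \emph{kite-linked} if every placement of the four vertices of the kite in it extends to a subdivision of the kite. Stephens and Ye, building on work of Liu, Rolek and Yu, proved that all 7-connected graphs are kite-linked, which is best possible. We give a short proof that uses only Menger's Theorem, Euler's formula, and Jung's theorem that 4-connected non-planar graphs are 2-linked. The proof also allows the two vertices of degree two to be replaced by prescribed edges.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. A graph $G$ is \emph{$H$-linked} if every injection $V(H)\to V(G)$ extends to a subdivision of $H$ in $G$. In particular, $G$ is \emph{2-linked} if any four distinct vertices $s_1,t_1,s_2,t_2$ admit an $(s_1,t_1)$-path and an $(s_2,t_2)$-path that are disjoint. We need one classical fact about this property.

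\begin{thm}[Jung, \cite{Jun}]\label{thm:jung}
Every 4-connected non-planar graph is 2-linked.
\end{thm}

Seymour \cite{Sey} and Thomassen \cite{Tho} later described all obstructions to the two paths, in terms of what are now called 3-planar graphs.

Write $f(H)$ for the least connectivity that forces a graph to be $H$-linked. Ellingham, Plummer and G. Yu \cite{EPY} used a structure theorem of X. Yu \cite{Yu} to show that $f(H)=7$ for the path on four vertices. McCarty, Wang and X. Yu \cite{MWY} obtained the same value for the 4-cycle. The kite contains the four-vertex path, so it requires connectivity at least 7. Liu, Rolek and G. Yu \cite{LRY} showed that 8 suffices, and Stephens and Ye \cite{SY} closed the gap. The result was published by the five authors together \cite{LRSYY}; our comparisons refer to the preprints \cite{LRY,SY}.

\begin{thm}[Stephens and Ye, \cite{SY}]\label{thm:main}
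All 7-connected graphs are kite-linked.
\end{thm}

The proof in \cite{SY} finds a configuration called a flower, and then quotes from \cite{LRY} that a 7-connected graph with a flower contains the required kite. Most of the work lies in the quoted result. It optimizes the flower in four successive respects to make the complement of two cycles 3-connected. It also relies on Seymour's characterization, and on lemmas from \cite{MWY} about separating pairs, linkages in 3-planar graphs, and discharging.

Here we prove Theorem~\ref{thm:main} without these ingredients. We reserve two cycles and two paths, and make one extremal choice. Contracting two connected sets then gives a 4-connected graph, which is planar by Theorem~\ref{thm:jung} but has too many edges. As a by-product, this reproves the upper bound of \cite{EPY} for the four-vertex path.

Several ideas come from earlier work. The plan of reserving two cycles, deducing planarity from a missing linkage, and finishing with a degree count is due to McCarty, Wang and X. Yu \cite{MWY}, as is the use of small cuts containing vertices of the reserved cycles. Liu, Rolek and G. Yu \cite{LRY} adapted that plan to the kite, and versions of our Claim~1 occur in \cite{LRY,SY}. Maximizing a component in the complement of a path is a standard device in the study of non-separating paths and cycles, which goes back to Tutte \cite{Tut}. What is new is to apply it to two paths, rerouting each together with one of the cycles. Menger's Theorem then supplies the small cuts directly, and no 3-separations remain to be analysed.

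\section{Proof of Theorem~\ref{thm:main}}

We identify components with their vertex sets. We write $N(A)$ for the set of vertices outside $A$ that have a neighbor in $A$. For a path $P$, we write $G-P$ for $G-V(P)$, and $P[u,w]$ for the subpath from $u$ to $w$. If $x\notin B\subseteq V(G)$, a \emph{fan from $x$ to $B$} is a family of $|B|$ paths, one from $x$ to each vertex of $B$, any two of which share only $x$.

\begin{thm}[Menger, \cite{Men}]\label{thm:menger}
If $G$ has no fan from $x$ to $B$, then some set of fewer than $|B|$ vertices, not containing $x$, meets every path from $x$ to $B$. In particular, the fan exists if $G$ is $|B|$-connected.
\end{thm}

To \emph{duplicate} a vertex $v$ is to add a vertex $v'$ adjacent to $v$ and to all neighbors of $v$. This preserves 7-connectivity, and contracting $vv'$ undoes it. Duplicate the two vertices that are to have degree two in the kite. Then Theorem~\ref{thm:main} follows by applying the next statement to the two resulting edges $vv'$ and contracting them.

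\begin{thm}\label{thm:edges}
Let $x,y,b_1,b_1',b_2,b_2'$ be distinct vertices of a 7-connected graph $G$, where $e_1=b_1b_1'$ and $e_2=b_2b_2'$ are edges. Then $G$ has a cycle through $x$, $e_1$ and $e_2$, and an $(x,y)$-path that meets this cycle only in $x$.
\end{thm}

\noindent{\bf Definition.} For $i\in\{1,2\}$, an \emph{$i$-lollipop} is a pair $(C,P)$, where $C$ is a cycle through $x$ and $e_i$, and $P$ is an $(x,y)$-path meeting $C$ only in $x$. Equivalently, it is a fan from $x$ to $\{b_i,b_i',y\}$ together with the edge $e_i$. A \emph{frame} consists of a 1-lollipop $(C_1,P_1)$ and a 2-lollipop $(C_2,P_2)$ that share no vertices other than $x$ and $y$.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:edges}.} Assume that the required cycle and path do not exist. There is a frame in $G$: duplicate $y$, take a fan from $x$ to $\{b_1,b_1',b_2,b_2',y,y'\}$, and contract $yy'$. The first claim holds for every frame.

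\medskip
\noindent{\bf Claim~1.} {\sl If an $(x,y)$-path $P$ meets $C_1\cup C_2$ only in $x$, then $e_1$ and $e_2$ lie in different components of $G-P$.}

\medskip
\noindent{\em Proof of Claim~1.} Otherwise $G-P$ has a path from some $u_1\in C_1-x$ to some $u_2\in C_2-x$ with no inner vertex on $C_1\cup C_2$. For each $i$, add to it the arc of $C_i$ from $u_i$ to $x$ that contains $e_i$. This gives a cycle through $x$, $e_1$ and $e_2$ that meets $P$ only in $x$, a contradiction.

\medskip
Let $X_i$ and $K_i$ be the components of $G-P_i$ containing $e_i$ and $e_{3-i}$, respectively. They are distinct by Claim~1, and they contain $C_i-x$ and $C_{3-i}-x$, respectively. We show that, after exchanging $P_1$ and $P_2$ if necessary,
\begin{equation}\label{eq:cover}
K_1\cup K_2=V(G)\setminus\{x,y\}.
\end{equation}
Take a path from $b_1$ to $b_2$ in the connected graph $G-\{x,y\}$. It meets $P_1\cup P_2$ by Claim~1, and we may assume that it meets $P_1$ first. Then the interior of $P_1$ lies in $K_2$. Since $b_2\notin K_2$, the last vertex of this path on $P_1\cup P_2$ is on $P_2$, and so the interior of $P_2$ lies in $K_1$. Now every vertex $v$ of $G-\{x,y\}$ has a path to $P_1\cup P_2$ in that graph, and if this path reaches $P_i$ first, then $v\in K_{3-i}$. This proves \eqref{eq:cover}.

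Call a frame \emph{optimal} if it satisfies \eqref{eq:cover} and, subject to this, $|K_1|+|K_2|$ is maximum. Fix an optimal frame. For Claims~2--4, fix also $i\in\{1,2\}$, write $C,P,X,K$ for $C_i,P_i,X_i,K_i$, and put $Z=G-K$.

The set $K$ contains $C_{3-i}-x$ and, by \eqref{eq:cover}, the interior of $P_{3-i}$. Hence replacing $(C,P)$ by any $i$-lollipop $(C',P')$ in $Z$ gives a frame. The replacement leaves $K_{3-i}$ unchanged and can only enlarge $K$, so it preserves \eqref{eq:cover}. Thus the new frame is also optimal and has the same set $K$. In particular,
\begin{equation}\label{eq:forced}
N(K)\subseteq V(P')\quad\text{for every $i$-lollipop $(C',P')$ in $Z$.}
\end{equation}
Call an inner vertex or an edge of $P$ \emph{forced} if it belongs to $P'$ for every $i$-lollipop $(C',P')$ in $Z$.

\medskip
\noindent{\bf Claim~2.} {\sl For every forced vertex or edge $z$, there is a set $S_z$ of two vertices of $C-x$ such that no path in $Z-z-S_z$ joins the two components of $P-z$.}

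\medskip
\noindent{\em Proof of Claim~2.} The graph $Z-z$ has no fan from $x$ to $\{b_i,b_i',y\}$. By Theorem~\ref{thm:menger}, some set $S_z$ of at most two vertices other than $x$ meets all paths from $x$ to $\{b_i,b_i',y\}$ in $Z-z$. The two paths in $C-e_i$ from $x$ to $b_i$ and to $b_i'$ share only $x$, so $S_z$ consists of one vertex from each. Hence $S_z$ avoids $P$. A path joining the two components of $P-z$ would therefore connect $x$ to $y$ in $Z-z-S_z$, which is impossible.

\medskip
\noindent{\bf Claim~3.} {\sl Every inner vertex of $P$ has a neighbor in $K$, and every edge of $P$ is forced.}

\medskip
\noindent{\em Proof of Claim~3.} Suppose that an inner vertex $v$ of $P$ is not in $N(K)$. Order $P$ from $x$ to $y$, and let $u$ and $w$ be the nearest vertices of $N(K)\cup\{x,y\}$ before and after $v$. By \eqref{eq:forced}, each of them is forced or is an end of $P$. Put $S_x=S_y=\emptyset$.

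The set $\{u,w\}\cup S_u\cup S_w$ has at most six vertices and avoids $\{v\}\cup K$, so $G$ has a path from $v$ to $K$ that misses it. Just before first entering $K$, this path is at a vertex $t\in N(K)\subseteq V(P)$, and $t\notin P[u,w]$. If $t$ precedes $u$, then $u\ne x$, and the subpath from $v$ to $t$ contradicts Claim~2 for $z=u$. If $t$ follows $w$, it likewise contradicts Claim~2 for $z=w$.

Thus $V(P)=N(K)\cup\{x,y\}$. This argument applies to every optimal frame, so $V(P')=V(P)$ for every $i$-lollipop $(C',P')$ in $Z$. In particular $P$ cannot be shortened along a chord, so it is an induced path. Hence $P'=P$ for every such lollipop, and Claim~3 follows.

\medskip
Let $N_i=N(X_i)\setminus\{x,y\}$. This set consists of inner vertices of $P_i$, and it is nonempty because $G-\{x,y\}$ is connected.

\medskip
\noindent{\bf Claim~4.} {\sl At most $3|N_i|-1$ edges join $N_i$ to $X_i$.}

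\medskip
\noindent{\em Proof of Claim~4.} List $N_i\cup\{x,y\}$ along $P$ as $x=v_0,v_1,\dots,v_n,v_{n+1}=y$, and let $Y_j$ be the set of neighbors of $v_j$ in $X$. For $0\le j\le n$, choose an edge $z$ of $P[v_j,v_{j+1}]$. It is forced by Claim~3, so we may put $S_j=S_z$. Put also $S_{-1}=S_{n+1}=\emptyset$. We show that, for $0\le j\le n$,
\begin{equation}\label{eq:pairs}
Y_j\cap Y_{j+1}\subseteq S_j
\qquad\text{and}\qquad
Y_j\cup Y_{j+1}\subseteq S_{j-1}\cup S_{j+1}.
\end{equation}

The first inclusion is immediate from Claim~2, as $X\subseteq V(Z)$. Suppose that some $w\in Y_j\cup Y_{j+1}$ violates the second. The set $\{v_j,v_{j+1}\}\cup S_{j-1}\cup S_{j+1}$ has at most six vertices, so $G$ has a path from $w$ to $K$ that misses it. The first vertex of this path outside $X$ is some $v_k$ with $k<j$ or $k>j+1$. Hence $v_k$ is joined to $v_j$ or $v_{j+1}$ by a path through $w$ whose interior lies in $X\setminus(S_{j-1}\cup S_{j+1})$. This contradicts Claim~2, for $S_{j-1}$ if $k<j$ and for $S_{j+1}$ if $k>j+1$.

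By \eqref{eq:pairs}, we have $|Y_j|+|Y_{j+1}|\le 2+4=6$. The second inclusion with $j=0$ and $j=n$ also gives $|Y_1|\le 2$ and $|Y_n|\le 2$. Therefore
\[
2\sum_{j=1}^n|Y_j|=|Y_1|+|Y_n|+\sum_{j=1}^{n-1}\bigl(|Y_j|+|Y_{j+1}|\bigr)\le 6n-2,
\]
which proves Claim~4.

\medskip
By \eqref{eq:cover}, we have $X_1\subseteq K_2$ and $X_2\subseteq K_1$. So $X_1$ and $X_2$ are disjoint from each other and from $P_1\cup P_2$. Form a simple graph $G^*$ from $G$ by contracting each $X_i$ to a vertex $c_i$, and adding the edges $c_1y$ and $c_2y$ if they are missing. Then $xc_1yc_2x$ is a cycle of $G^*$. Let $R$ be its vertex set.

\medskip
\noindent{\bf Claim~5.} {\sl The graph $G^*$ is 4-connected and planar.}

\medskip
\noindent{\em Proof of Claim~5.} The graph $G^*$ has at least six vertices, since it contains $R\cup N_1\cup N_2$. Let $T$ be a set of at most three of its vertices.

Suppose that a component $A$ of $G^*-T$ misses $R$. Then $A$ has a neighbor in $\{c_1,c_2\}$, since otherwise at most three vertices would separate $A$ from $X_1$ in $G$. So $A$ contains a vertex $v\in N_i$ for some $i$. There is a fan from $v$ to $R$ in $G^*$. It consists of the edge $vc_i$, the paths $P_i[v,x]$ and $P_i[v,y]$, and a path through $K_i$ to $c_{3-i}$, which exists by Claim~3. One of these four paths avoids $T$, a contradiction.

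So every component of $G^*-T$ meets $R$. Because of the cycle on $R$, it follows that $G^*-T$ is connected unless $T\cap R$ is $\{c_1,c_2\}$ or $\{x,y\}$. In the first case, one of $P_1,P_2$ avoids $T$ and joins $x$ to $y$. In the second case, $T\subseteq V(G)$ and $G-T$ is connected. Hence $G^*-T$ is connected in these cases too, and $G^*$ is 4-connected.

Suppose that $G^*$ is not planar. By Theorem~\ref{thm:jung}, it has an $(x,y)$-path $Q$ and a $(c_1,c_2)$-path $L$ that are disjoint. Neither can use an edge $c_iy$. So $Q$ is a path of $G-(X_1\cup X_2)$, and $L$ yields a path between the connected sets $X_1$ and $X_2$ in $G-Q$. This contradicts Claim~1, and proves Claim~5.

\medskip
It remains to add up the degrees in $G^*$. Let $m=|V(G^*)\setminus R|$ and $s=|N_1|+|N_2|$. The interiors of $P_1$ and $P_2$ are disjoint, so $s\le m$. Every vertex outside $R$ has degree at least 7 in $G$. Its degree is the same in $G^*$ unless it lies in some $N_i$, in which case its edges to $X_i$ become a single edge. By Claim~4, the total loss of degree over $N_i$ is at most $2|N_i|-1$. Moreover, $c_i$ has degree at least $|N_i|+2$, and $x$ and $y$ have degree at least 4 by Claim~5. Hence
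\[
2|E(G^*)|\ \ge\ (7m-2s+2)+(s+4)+8\ \ge\ 6m+14.
\]
But $G^*$ is planar and has $m+4$ vertices, so Euler's formula gives
\[
2|E(G^*)|\le 6(m+4)-12=6m+12.
\]
This contradiction proves Theorem~\ref{thm:edges}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
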